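\documentclass{elsart}
\usepackage{amsmath,amssymb,natbib}
\begin{document}

\newcommand{\dv}{\nabla\!\cdot}
\newcommand{\sigE}{a_{\rm E}}
\newcommand{\sigS}{a_{\rm S}}
\newcommand{\ade}{a_{\rm DE}}

\begin{frontmatter}
\title{The Science Case for STEP with Kinetic Screening}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A null test of the equivalence principle (EP) at 1~part in $10^{18}$, the
goal of the proposed STEP satellite, has been argued to exclude light scalar
fields coupled to matter with natural strength. That argument assumes a
linear field equation. We extend it to kinetically screened fields, with a
kinetic function that is arbitrary in the nonlinear regime apart from
stability. Treating the earth and sun as static spheres, we prove a pointwise
lower bound on the field of the full nonlinear two-body problem. It implies
that the earth-directed and sun-directed signals in a satellite must add up
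to at least an explicit amount. We also prove that no such bound holds for
the earth-directed signal alone, even when the sun's Newtonian pull is an
arbitrarily small fraction of the earth's. For screening at the dark-energy
scale, a null result at STEP sensitivity in both channels would limit the
gluon coupling to $|d_g|\le7.3\times10^{-5}$ throughout this class of
theories. The best limits that MICROSCOPE and the latest torsion-balance test
could give for the same class are weaker by factors of about 300 and 5.
\end{abstract}
\end{frontmatter}

\section{Historical Overview}

The Satellite Test of the Equivalence Principle (STEP) is designed to compare
the free fall of different materials to 1~part in $10^{18}$.
\citet{overduin09} argued that finding nothing at this level would be
decisive. The signal from a light scalar is quadratic in its coupling, so a
null result would push the coupling to quantum chromodynamics (QCD) down to
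about $10^{-9}$, far below any natural value.

Much of that programme has since been made quantitative. \citet{damour10}
computed the scalar charges of atoms in terms of a gluon coupling $d_g$ and
four other parameters. MICROSCOPE measured
$\Delta a/a=(-1.5\pm2.3\pm1.5)\times10^{-15}$ for Ti and Pt falling toward
the earth \citep{touboul22}, which gives $|d_g|\lesssim1.5\times10^{-6}$ for
a free massless field coupled only to gluons. A torsion balance has reached
$2.1\times10^{-13}$ for Be and Al falling toward the sun \citep{ross26}.

The step from such measurements to a coupling fails if the field screens
itself. In kinetic screening, or k-mouflage \citep{babichev09}, the field
responds less and less to its source once its gradient passes a threshold.
The kinetic function that governs this response is unknown, so a general
conclusion must hold for all such functions at once.

The resulting nonlinear equation has been studied in three main ways:
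(1)~by reduction to spherical symmetry, or by neglect of the curl of the flux
\citep{burrage14,barreira15}; (2)~by numerical and approximate two-body
solutions for chosen kinetic functions \citep{kuntz19,boskovic23}; and
(3)~by exact arguments, such as the Born--Infeld point charge in a uniform
field \citep{gibbons98} and the reflection arguments of \citet{milgrom02},
which fix the directions of forces. MICROSCOPE limits have also been derived
for the related Galileon models \citep{elder25}. The two-body solutions of
\citet{boskovic23} contain pockets of weak gradient, and we know of no
earlier result that keeps such a region away from a satellite's orbit.

This paper supplies that result. It gives a {\em guaranteed minimum
signal\/} in the combined field of the earth and sun, with no expansion in
the nonlinearity or in the mass ratio. It also shows that the guarantee
requires a second measurement channel.

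\section{Experimental Design}

STEP would carry differential accelerometers in a drag-free spacecraft, with
Be and Pt-Ir among the test-mass materials \citep{overduin09}. We normalize
the scalar potential $\phi$ so that a body with charge-to-mass ratio $\alpha$
has acceleration $-\alpha\nabla\phi$. A pair of test masses then has
differential acceleration $-\Delta\alpha\,\nabla\phi$.

For a coupling to gluons alone, \citet{damour10} find $\alpha=d_g(1-Q)$ for
an atom of mass number $A$ and atomic number $Z$, where
\begin{equation}
\begin{split}
Q\simeq{}&0.093-\frac{0.036}{A^{1/3}}-0.020\frac{(A-2Z)^2}{A^2}
 -1.4\times10^{-4}\frac{Z(Z-1)}{A^{4/3}}\\
 &+0.0017\frac{A-2Z}{A}+5.5\times10^{-4}\frac{Z}{A}.
\end{split}
\label{charge}
\end{equation}
This gives $Q=0.0758$, $0.0810$, $0.0830$ and $0.0858$ for Be, Al, Ti and Pt.
Thus $\Delta\alpha=0.010\,d_g$ for Be-Pt, while $\alpha\simeq0.92\,d_g$ for
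rock. With these charges the STEP forecast for a free field becomes
$|d_g|\lesssim10^{-8}$. Nuclear uncertainties in Eq.~(\ref{charge}) affect
our limits on $d_g$, but not those on $\Delta\alpha$.

Let $r_1,r_2$ be the distances from the centers of the earth and sun, which
are a distance $d$ apart, and let $n_i=\nabla r_i$. Consider a circular orbit
of radius $r$ whose normal makes an angle $\iota\in(0,\pi/2]$ with the
earth-sun line. Let $e$ be the unit vector in the orbital plane that points
away from the projection of the sun. We use two orbit averages,
\begin{equation}
\sigE=\Delta\alpha\,\langle n_1\cdot\nabla\phi\rangle,\qquad
\sigS=\Delta\alpha\,\langle e\cdot\nabla\phi\rangle .
\label{channels}
\end{equation}
The first is the usual earth-directed EP signal. The second is the
sun-directed signal. An accelerometer whose axis rotates in the orbital plane
records both, and they are extracted by demodulating at its rotation rate
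relative to $n_1$ and to $e$. Non-radial templates have also been proposed,
for a different reason, in searches for quadratically coupled dark matter
\citep{bouley26,brzeminski26}.

For numerical estimates we take $r=7000$~km and $\sin\iota=1/4$. A dawn-dusk
sun-synchronous orbit reaches this tilt in the course of the year, and it is
free of eclipses up to $\iota\simeq24^\circ$. We assume a null result at
\begin{equation}
|\sigE|,\ |\sigS|\le\delta,\qquad
\delta=10^{-18}\,GM_\oplus/r^2=8.1\times10^{-18}~{\rm m\,s^{-2}}.
\label{null}
\end{equation}
For $\sigS$ this is a new requirement on the mission. Solar heating varies at
the same frequency, and we have not made a disturbance analysis.

\section{Theoretical Motivation}

For a massless field whose Lagrangian is a function of $(\partial\phi)^2$,
the static field equation is
\begin{equation}
\dv[\mu(Y)\,p]=s,\qquad p=\nabla\phi,\quad Y=|p|^2,\quad s=4\pi G\alpha\rho ,
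\label{field}
\end{equation}
where $\rho$ is the mass density. We make three assumptions.

(i)~The theory is stable: $\mu$ is positive and continuous on its domain, and
$t\mu(t^2)$ is strictly increasing in $t\ge0$.

(ii)~There is an acceleration $a_*$ below which the nonlinearity is mild.
Precisely, $\mu(0)=1$, $\mu$ is smooth for $0\le Y\le a_*^2/4$, and in this
range $\ell=\mu'/\mu$ obeys $|\ell|\le a_*^{-2}$ and $|\ell'|\le a_*^{-4}$.

(iii)~The source is $s=s_1(r_1)+s_2(r_2)$, with both terms smooth,
nonnegative and nonincreasing. At the earth's radius $R$ we have
$s_1(R)=s_0>0$, and beyond it $r_1^2s_1$ is nonincreasing. The sun is
distant: $d\ge1010R$, and $s_2=0$ wherever $r_1\le10R$.

Every normalized $\mu$ that is smooth near zero satisfies (ii) for some
$a_*$, so (ii) serves to define the screening scale. It holds as written for
the quartic model $\mu=1+Y/a_*^2$ and the Dirac--Born--Infeld (DBI) model
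$\mu=(1-Y/a_*^2)^{-1/2}$. In these models $a_*=\sqrt{4\pi G}\,\Lambda^2$,
where $\Lambda$ is the energy scale in the Lagrangian. If $\Lambda^4$ is the
dark-energy density, then $a_*$ equals
$\ade\simeq6.6\times10^{-10}$~m\,s$^{-2}$. Assumption (iii) requires the
charges of the earth and sun to have the same sign, as they do for the gluon
coupling. We choose the sign of $\phi$ to make them positive.

\medskip\noindent{\bf Theorem.} {\em Assume (i)--(iii), and let $\phi$ be a
$C^1$ weak solution of Eq.~(\ref{field}) that vanishes at infinity. Put
$a=\min(a_*,\,s_0R/30)$. Off the earth-sun axis,
\begin{equation}
\nabla\phi=\phi_1n_1+\phi_2n_2\qquad\mbox{with}\qquad\phi_1,\phi_2\ge0,
\label{cone}
\end{equation}
and for $R\le r_1\le10R$,
\begin{equation}
\phi_1+\phi_2\ge\frac{a}{5}\left[\frac{R^4}{r_1^4}-10^{-4}\right].
\label{point}
\end{equation}
Consequently every circular orbit with $R\le r\le10R$ satisfies}
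\begin{equation}
|\sigE+\sigS|\ge|\Delta\alpha|\,\frac{a}{5}
\left[\frac{R^4}{r^4}-10^{-4}\right]\sin\iota .
\label{sum}
\end{equation}

The bound does not depend on the sun's mass or on the form of $\mu$ at large
gradients. The reason is that $\phi_1+\phi_2\ge|p|$. If this sum were small
somewhere, the field there would be in the mildly nonlinear regime, where we
can control the equation. The proof has three steps.

The first step fixes the direction of the field. It uses reflection, as in
the method of moving planes \citep{serrin71} and in \citet{milgrom02}. Fix a
point $x$ and a unit vector $\nu$ with $\nu\cdot n_i(x)\ge0$ for $i=1,2$.
Both centers then lie in the closure of the half-space
$\Omega=\{y:\nu\cdot(y-x)<0\}$. Let $\tilde\phi$ and $\tilde s$ be the mirror
images of $\phi$ and $s$ in $\partial\Omega$. By (iii), $s\ge\tilde s$ in
$\Omega$.

For $\varepsilon>0$ the function
$\eta=\max(\phi-\tilde\phi-\varepsilon,0)$ has compact support in $\Omega$.
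Testing the two field equations against it gives
\[
\int_\Omega\left[\mu(|\nabla\phi|^2)\nabla\phi
-\mu(|\nabla\tilde\phi|^2)\nabla\tilde\phi\right]\cdot\nabla\eta
=-\int_\Omega(s-\tilde s)\eta\le0 .
\]
By (i), $\mu p$ is the gradient of a strictly convex function of $p$, so the
integrand on the left is positive wherever $\nabla\eta\ne0$. Hence $\eta=0$.
It follows that $\phi\le\tilde\phi$ in $\Omega$, and so $\nu\cdot p(x)\ge0$.
Since this holds for every admissible $\nu$, the vector $p(x)$ lies in the
cone generated by $n_1$ and $n_2$. This is Eq.~(\ref{cone}).

In particular $\phi$ is axisymmetric, and
$\phi_i=\partial\phi/\partial r_i$ in the coordinates $(r_1,r_2)$. Define
\[
V=\frac{\partial}{\partial r_1}+\frac{\partial}{\partial r_2},\qquad
u=V\phi,\qquad w=\frac1{r_1}+\frac1{r_2},\qquad T=u^2-Y .
\]
Equation~(\ref{cone}) gives $u\ge|p|$, and therefore $0\le T\le u^2$.

The second step is to derive an equation for $u$. Choose units with $R=a=1$.
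Then $s_0\ge30$, and $|\ell|,|\ell'|\le1$ for $Y\le1/4$. We work in the shell
$4/5\le r_1\le10$, where $s=s_1(r_1)$ and $w\le1.01/r_1$. On the open set
$|p|<1/2$, Eq.~(\ref{field}) is uniformly elliptic with smooth coefficients,
so $\phi$ is smooth there \citep{gilbarg83}.

The volume element is $(2\pi/d)\,r_1r_2\,dr_1dr_2$. With summation over
$i,j=1,2$, Eq.~(\ref{field}) therefore reads
\begin{equation}
\partial_i(\mu\,G_{ij}\phi_j)=r_1r_2\,s,\qquad
G_{ij}=r_1r_2\,n_i\cdot n_j ,
\label{bipolar}
\end{equation}
where $G_{11}=G_{22}=r_1r_2$ and $G_{12}=(r_1^2+r_2^2-d^2)/2$. The useful
fact is that $VG_{ij}=r_1+r_2$ {\em for all four entries.} Applying $V$ to
$Y=G_{ij}\phi_i\phi_j/(r_1r_2)$ and to Eq.~(\ref{bipolar}) gives
\begin{gather}
VY=2p\cdot\nabla u+wT,\label{VY}\\
\dv[\mu\nabla u+\mu\ell\,(VY)\,p]+w\,V(\mu u)+\frac{2\mu u}{r_1r_2}=s'+ws ,
\label{exact}
\end{gather}
where $s'=ds_1/dr_1$.

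Let $H$ be the Hessian of $\phi$, and put
\[
M=I+2\ell\,pp^{T},\qquad f=s/\mu={\rm tr}(MH),\qquad
{\cal L}\psi=\mu^{-1}\dv(\mu M\nabla\psi).
\]
Equations~(\ref{VY}) and (\ref{exact}) combine to give
\begin{equation}
{\cal L}u=\frac{s'}{\mu}+wf(1-\ell T)-wVu-wu\ell\,VY-\frac{2u}{r_1r_2}
-p\cdot\nabla(\ell wT).
\label{Lu}
\end{equation}
Differentiating Eq.~(\ref{field}) in Cartesian coordinates gives
${\cal L}p_k=\partial_ks/\mu$, and so
\begin{equation}
{\cal L}(Y/2)={\rm tr}(MH^2)+(s'/\mu)\,p\cdot n_1 .
\label{LY}
\end{equation}
Finally, with $h=p\cdot Hp$, any smooth function $b$ satisfies
\begin{equation}
{\cal L}b=\nabla^2b+2\ell\,p\cdot(\nabla\nabla b)p+4\ell\,Hp\cdot\nabla b
+(4\ell'h+2\ell f)\,p\cdot\nabla b .
\label{Lb}
\end{equation}

These identities also hold on the axis. A smooth axisymmetric function is a
smooth function of the axial coordinate and the squared distance from the
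axis, and both are polynomials in $r_1,r_2$. Thus $V$ preserves smoothness in
the shell, and the identities and the inequality $u\ge|p|$ extend by
continuity.

The third step is a minimum principle. We follow Bernstein's classical device
of adding a multiple of $|\nabla\phi|^2$ to the quantity being estimated
\citep[see][]{gilbarg83}. Let
\[
F=u-\frac Y2-b(r_1),\qquad b=\zeta-\frac{10^{-4}}{5},
\]
where
\[
\zeta=\frac15\begin{cases}
1+4(1-r_1)-45(1-r_1)^2,& 4/5\le r_1\le1,\\
r_1^{-4},& 1\le r_1\le10 .
\end{cases}
\]
The barrier $b$ is $C^1$, is nonpositive on both boundaries of the shell, and
obeys $b<49/225<7/32$. Let $K$ be the compact subset of the shell on which
$|p|\le1/4$ and $u\le1/4$. At off-axis points outside $K$ we already have
$u>1/4>b$. It is therefore enough to show that $F\ge0$ on $K$.

Suppose instead that $F$ has a negative minimum on $K$. At that point
\begin{equation}
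0\le\tfrac78u\le u-\tfrac12u^2\le u-\tfrac12Y<b .
\label{touch}
\end{equation}
This excludes the boundaries of the shell. It also excludes $u=1/4$, for
which $u-u^2/2=7/32$. The minimum is thus interior to $K$. If it lies at
$r_1=1$, we continue the inner formula for $\zeta$ outward. The continuation
lies locally below the outer formula, so the point remains a local minimum.

In all cases we then have $\nabla F=0$ and ${\cal L}F\ge0$. We also have
$VF\ge0$, even on the axis, because $r_1$ and $r_2$ can always be increased
by equal amounts. Hence
\[
p\cdot\nabla u=p\cdot\nabla b+h,\qquad Vu\ge b'+\tfrac12VY .
\]
Insert these relations, Eq.~(\ref{VY}) and
$p\cdot\nabla T=2u\,p\cdot\nabla u-2h$ into Eq.~(\ref{Lu}). Dropping the
nonpositive term $-2u/(r_1r_2)$, we find
\begin{equation}
\begin{split}
{\cal L}u\le{}&\frac{s'}{\mu}+wf(1-\ell T)-w(1+4u\ell)(p\cdot\nabla b+h)\\
&+2w(\ell-\ell'T)h
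-T\left[w^2\left(\tfrac12+u\ell\right)+\ell\,p\cdot\nabla w\right].
\end{split}
\label{Lu2}
\end{equation}
The last bracket is nonnegative, since $|p|\le u\le1/4$ and
$|\nabla w|\le w^2$.

For matrices, write $|\cdot|$ for the Frobenius norm and $\|\cdot\|$ for the
operator norm. At the minimum we have $T\le1/16$, $|h|\le u|H|/4$,
$M\ge\frac78I$ and $s'\le0$. Subtracting Eqs.~(\ref{LY}) and (\ref{Lb}) from
Eq.~(\ref{Lu2}) gives ${\cal L}F\le I_1+I_2+I_3$, where
\begin{align*}
I_1&=-\nabla^2b-wb'+\tfrac12w|b'|+\tfrac18\|\nabla\nabla b\|,\\
I_2&=\tfrac{17}{16}\,(wu+|b'|)\,|H|-\tfrac78|H|^2,\\
I_3&=\tfrac34\,s'/\mu+f\left(\tfrac{17}{16}w+\tfrac12|b'|\right).
\end{align*}

Suppose first that $r_1>1$. Then $b'=-4\zeta/r_1$,
$\nabla^2b=12\zeta/r_1^2$ and $\|\nabla\nabla b\|=20\zeta/r_1^2$. Moreover
$\zeta\le1/5$, $u<8\zeta/7$ by Eq.~(\ref{touch}), and $s'\le-2s/r_1$ by
(iii). Maximizing $I_2$ over $|H|$, we obtain
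\begin{align*}
I_1&\le(-12+4.04+2.02+2.5)\,\zeta/r_1^2=-3.44\,\zeta/r_1^2,\\
I_2&\le\tfrac27\,(5.5\,\zeta/r_1)^2\le1.73\,\zeta/r_1^2,\\
I_3&\le(-1.5+1.08+0.4)\,f/r_1\le0 .
\end{align*}
Thus ${\cal L}F<0$, a contradiction.

Suppose next that $r_1\le1$. Then $|b'|\le2.8$, $\|\nabla\nabla b\|=18$,
$-\nabla^2b\le25$ and $w\le1.27$. These give $I_1\le33$,
$I_2\le3.32|H|-\frac78|H|^2$ and $I_3\le2.75f$. Since
$f\le|M||H|\le1.81|H|$, we have
\[
{\cal L}F\le33+8.3\,|H|-\tfrac78|H|^2 .
\]
Here the matter forces $H$ to be large. We have $s\ge30$ and
$\mu\le e^{1/16}$, so $f>28$ and $|H|>15$. Again ${\cal L}F<0$, a
contradiction. This proves Eq.~(\ref{point}).

It remains to average over the orbit. Write $n_1\cdot e=\cos\theta$. The
projection of $n_2$ on the orbital plane is $(rn_1+d\sin\iota\,e)/r_2$, and
$r_2\le r+d$. Therefore
\[
(n_1+e)\cdot p=(1+\cos\theta)
\left(\phi_1+\frac{r+d\sin\iota}{r_2}\,\phi_2\right)
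\ge(1+\cos\theta)\,u\sin\iota .
\]
Using Eq.~(\ref{point}) and averaging over $\theta$ gives Eq.~(\ref{sum}).
\hfill$\Box$

\medskip
One might expect the sun-directed term to be dispensable, since the sun's
Newtonian field in low orbit is less than $10^{-3}$ of the earth's. The
smallness of that ratio is not enough.

\medskip\noindent{\bf Proposition.} {\em In the DBI model, fix
$0<\iota<\pi/2$ and any positive ratio, however small, of the sun's
unscreened field at the earth to the earth's unscreened surface field. There
are sources with this ratio, satisfying (iii) and $a=a_*$, for which the mean
of $|\sigE/(a_*\Delta\alpha)|$ over orbital radii $R<r<2R$ is arbitrarily
small.}

\medskip
To prove this we use a complementary-energy estimate in the manner of
\citet{prager47}. Set $R=a_*=1$ and $s=\lambda(\sigma_1+\sigma_2)$. Here
$\sigma_1$ is a fixed earth profile of total charge $q_0$, supported in
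$r_1<2$, and $\sigma_2$ is a solar profile of total charge $4\pi d^2$,
supported in $r_2<d/2$. The normalization of $\sigma_1$ sets the prescribed
ratio, which is independent of $\lambda$ and $d$. For large $\lambda$ we have
$a=a_*$.

For a bounded source of compact support, the energy
$\int(1-\sqrt{1-Y}+s\phi)$ has a unique minimizer among decaying functions
with $\nabla\phi\in L^2$ and $|\nabla\phi|\le1$. The minimizer is a weak
solution whose gradient is locally bounded away from 1 \citep{bonheure16},
and it is therefore smooth. For any $D\in L^2$ with $\dv D=s$, integration by
parts shows that it also minimizes $\int\Gamma(\nabla\phi,D)$, where
\begin{equation}
\begin{split}
\Gamma(p,D)&=\sqrt{1+|D|^2}-\sqrt{1-|p|^2}-p\cdot D\\
&\ge\frac{\sqrt{1+|D|^2}}{2}\,\left|p-\frac{D}{\sqrt{1+|D|^2}}\right|^2 .
\end{split}
\label{gap}
\end{equation}
The inequality follows by expanding the squared distance between the unit
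four-vectors $(p,\sqrt{1-|p|^2})$ and $(D,1)/\sqrt{1+|D|^2}$.

We choose $D=\lambda J$, where $J$ carries the earth's flux directly away
from the sun and spreads it out far downstream. Use heliocentric polar
coordinates $(r_2,\omega)$. For $r_2\le2d$ let
$q=\int_0^{r_2}(\sigma_1+\sigma_2)\,t^2dt$ along each ray. At $r_2=2d$ this
equals $d^2+q_1(\omega)$, where $0\le q_1=O(d^2)$ and
$\int q_1\,d\omega=q_0$. Between $2d$ and $3d$, interpolate $q$ linearly to
its angular mean, and keep it constant afterward. Put
\[
J=\frac{q}{r_2^2}\,n_2+J_\perp,\qquad
J_\perp=\frac{\nabla_\omega\chi}{r_2d},\qquad
\nabla_\omega^2\chi=q_1-\frac{q_0}{4\pi},
\]
with $J_\perp$ present only for $2d<r_2<3d$. Then
$\dv J=\sigma_1+\sigma_2$. The Green function of the sphere is logarithmic,
so $\int|\nabla_\omega\chi|^2d\omega=O(\ln d)$.

As a trial field, take the decaying radial function with gradient
$p_0=\lambda\bar J(1+\lambda^2\bar J^2)^{-1/2}n_2$, where $\bar J$ is the
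angular mean of $J\cdot n_2$. Then $\Gamma(p_0,\lambda J)=0$ for $r_2>3d$.
Since $J\cdot n_2\ge1/9$ wherever $J_\perp\ne0$, dominated convergence gives
\[
\lim_{\lambda\to\infty}\frac1\lambda\int\Gamma(p_0,\lambda J)
=\int(|J|-J\cdot n_2)\le\frac92\int|J_\perp|^2
=O\!\left(\frac{\ln d}{d}\right).
\]
In the shell $1<r_1<2$, the vector $J$ is parallel to $n_2$ and
$|J|\ge1/2$. The minimizing property and Eq.~(\ref{gap}) now yield
\[
\limsup_{\lambda\to\infty}\int_{1<r_1<2}|\nabla\phi-n_2|^2
=O\!\left(\frac{\ln d}{d}\right).
\]
Choose a sequence with $d\to\infty$ and with $\lambda$ large enough at each
$d$. Then $|\nabla\phi-n_2|$ tends to zero in measure in the shell. This
function is bounded and axisymmetric, and the orbits with $1<r<2$ sample
radius and polar angle with a fixed integrable density. Its mean over those
orbits therefore tends to zero. Since $\langle n_1\cdot n_2\rangle=O(1/d)$,
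the claim follows. \hfill$\Box$

\medskip
In this limit the sun turns the whole scalar force toward itself. The
proposition does not say how far the effect goes at the actual earth-sun
distance. It does show that $\sigS$ cannot be removed from Eq.~(\ref{sum}) at
the price of a smaller constant.

We can now state what a null result would mean. With $R=6371$~km and the
orbit of Section~2, Eqs.~(\ref{null}) and (\ref{sum}) give
\begin{equation}
|\Delta\alpha|\,\min(a_*,\,s_0R/30)\le4.8\times10^{-16}~{\rm m\,s^{-2}} .
\end{equation}
A surface density of 2.6~g\,cm$^{-3}$ gives
$s_0R/30\simeq0.43\,|d_g|$~m\,s$^{-2}$. For the Be-Pt pair we obtain
\begin{equation}
|d_g|\le\max\left\{3.4\times10^{-7},\
7.3\times10^{-5}\,\frac{\ade}{a_*}\right\}.
\label{limit}
\end{equation}
A coupling $|d_g|=1$ could survive only if
$a_*\lesssim5\times10^{-14}$~m\,s$^{-2}$. This corresponds to
$\Lambda\lesssim20~\mu$eV, a hundred times below the dark-energy scale.

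The dependence on $a_*$ is the best possible for this class. In the DBI model
$|\nabla\phi|<a_*$ everywhere, so no differential acceleration can exceed
$|\Delta\alpha|a_*$. The same fact limits what existing experiments can do,
however favourable the direction of the field. At $a_*=\ade$, the MICROSCOPE
threshold of about $4\times10^{-14}$~m\,s$^{-2}$ cannot exclude $|d_g|$ below
about $2\times10^{-2}$. The torsion-balance threshold of
$1.2\times10^{-15}$~m\,s$^{-2}$ \citep{ross26} cannot exclude $|d_g|$ below
about $3.5\times10^{-4}$. The guaranteed limit (\ref{limit}) is stronger than
both of these best cases.

Equation~(\ref{limit}) is a forecast, and it does not sharpen the forecast
for a field known to be unscreened. It rests on a static model with two
spherical bodies, in which the spacecraft is a test body and any scalar
potential is negligible. The moon, the planets and the earth's oblateness are
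omitted, and we have not bounded their effects. The theorem does not cover
screening by a potential \citep{khoury04}, by a periodic coupling
\citep{banerjee26} or by Galileon interactions.

Within this model, the conclusion of \citet{overduin09} extends from free
fields to every stable kinetic function whose nonlinearity sets in at or
above the dark-energy scale. {\em A null result from STEP would exclude a
natural-strength gluon coupling in all of them, provided that the mission
looks toward the sun as well as the earth.}

\end{document}
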